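\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,cite,tikz}
\usepackage[colorlinks]{hyperref}

\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\def\ii{{\rm i}}
\def\e{{\rm e}}
\newcommand{\tileA}{\tikz[baseline=6pt,scale=.65]{\draw[gray](0,0)rectangle(1,1);
\draw[thick](0,.5)arc(-90:0:.5);\draw[thick](.5,0)arc(180:90:.5);}}
\newcommand{\tileB}{\tikz[baseline=6pt,scale=.65]{\draw[gray](0,0)rectangle(1,1);
\draw[thick](0,.5)arc(90:0:.5);\draw[thick](.5,1)arc(180:270:.5);}}
\numberwithin{equation}{section}

\begin{document}

\title{A short unconditional proof of the formula for the\\ spin quantum Hall current on a lattice strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Gier, Nienhuis and Ponsaing expressed the boundary-to-boundary current of the inhomogeneous O($n=1$) loop model on a strip in terms of four symplectic characters. Their derivation assumes an unproved factorisation. We give a short proof of their result, for every width and all parameters, which needs no such assumption. As a function of the spectral parameter, the current is fixed by its poles and zeros, one linear relation for each column, and its value at infinity. The polynomial solution of the $q$-Knizhnik-Zamolodchikov equation, its degree, its normalisation and its recursions are not used.
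\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The completely packed O($n=1$) loop model describes the hulls of bond percolation clusters, and through them the network model of the spin quantum Hall transition \cite{GLR}. On a strip with two open boundaries, the spin current is carried by the paths that run from one boundary to the other. De Gier, Nienhuis and Ponsaing \cite{GNP} found that its mean value at finite width $L$ is the logarithmic derivative of a ratio of four symplectic characters, see also \cite{Pon}.

The argument in \cite{GNP} is an induction on $L$, by interpolation in the parameter $z_j$ attached to one column. It uses the polynomial solution of the $q$-Knizhnik-Zamolodchikov ($q$KZ) equation and its normalisation $Z_L$ \cite{GPS,Can}, bulk and boundary recursions for two kinds of current, and direct calculations for $L=2,3$. To have enough interpolation points it also assumes that one factor $Z_L$ cancels from the denominator $Z_L^2$ of the current. We know of no earlier proof that avoids this hypothesis. The analogous result for the dilute model \cite{FN} is conditional too. For reflecting boundaries, Zhou \cite{Zhou} recently completed an interpolation of the same kind for a passage probability of Ikhlef and Ponsaing \cite{IP}, by bounding the degree of the $q$KZ solution.

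In this paper we keep $L$ and the $z_j$ fixed, and vary the spectral parameter $w$ instead. The groundstate does not depend on $w$, so the denominator of the current can be read off from a single double row of tiles. The numerator is then a polynomial with $L+1$ unknown coefficients. The values of $w$ at which a tile freezes give $L$ homogeneous linear equations for them, and the limit $w\to\infty$ gives one more. Since the character formula solves the same equations, it is the current. The only facts about the model that we quote are the Yang-Baxter and reflection equations.

Several ingredients are due to others. Fixing a transfer matrix eigenvalue by crossing symmetry, asymptotics and relations at the inhomogeneities is the starting point of the off-diagonal Bethe ansatz \cite{CYSW}, see also \cite{Nep}, and loop densities on a cylinder were obtained as derivatives of an eigenvalue in \cite{Pov}. Our conditions are a linear counterpart of those in \cite{CYSW}, derived directly for the current. The interlacing argument of Section~\ref{sec:sym} comes from \cite{DFZJ,DF,GPS}. Its combination with a reflection of the strip, the use of a frozen tile to relate horizontal and vertical currents, and the manipulations \eqref{Gsym} and \eqref{Gz} are adapted from \cite{GNP}. The cancellation in the first step of Section~\ref{sec:inf} is that of Kauffman's bracket \cite{Kau}, and the determinants of Section~\ref{sec:char} are familiar from \cite{Str,Oka}. We include the proofs of all these steps.

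\section{The loop model on a strip}

\subsection{Inhomogeneous weights}

Throughout, $q=\e^{2\pi\ii/3}$. We write
\begin{equation}
[z]=z-z^{-1},\qquad \{z\}=z^2+z^{-2},\qquad k(a,b)=[q/ab][qb/a]=\{q/a\}-\{b\},
\end{equation}
and define
\begin{equation}
p(u)=\frac{[q/u]}{[qu]},\qquad r(u,\zeta)=\frac{k(u,\zeta)}{k(1/u,\zeta)}.
\end{equation}
These functions satisfy
\begin{equation}
\label{compl}
1-p(u)=p(q/u),\qquad 1-r(u,\zeta)=-\frac{[q][u^2]}{k(1/u,\zeta)}.
\end{equation}

The strip has $L\geq1$ columns and is infinite in both vertical directions. Each face carries one of the tiles
\[
A=\tileA\qquad\text{or}\qquad B=\tileB\ .
\]
Thus $A$ joins the left edge to the top and the bottom edge to the right, while $B$ joins the left edge to the bottom and the top edge to the right. The rows are grouped in pairs, and each double row has a boundary tile at either end. A boundary tile is \emph{closed} if it joins its two edges to each other, and \emph{open} if it attaches both to the boundary. All tiles are independent, with the weights of \cite{GNP}:
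\begin{equation}
\label{weights}
\begin{array}{lll}
\text{lower row, column $j$:} & A & \text{with probability } p(w/z_j),\\
\text{upper row, column $j$:} & B & \text{with probability } p(wz_j),\\
\text{left boundary:} & \text{closed} & \text{with probability } r(q/w,\zeta_1),\\
\text{right boundary:} & \text{closed} & \text{with probability } r(w,\zeta_2).
\end{array}
\end{equation}
We abbreviate $z=(z_1,\ldots,z_L)$, and call the parameters \emph{physical} if all these numbers lie in $(0,1)$. At $w=\e^{-\ii\pi/6}$ and $z_j=\zeta_i=1$ we have $p=1/2$ and $r=1/4$, and all nearby points of the unit torus are physical. An identity between rational functions that holds for physical parameters therefore holds identically.

\subsection{Boundary-to-boundary current}

A path that connects the two boundaries is oriented from the left boundary to the right one and carries unit current. All other paths carry none.

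For $0\leq m\leq L$, \emph{position} $m$ is the vertical lattice line with $m$ columns to its left. Let $Y^{(m)}_-$ and $Y^{(m)}_+$ be the mean rightward currents through the edges at position $m$ in the lower and the upper row of a double row. Let $X^{(j)}$ be the mean upward current in column $j$ through an edge between two double rows, and $X^{(j)}_{\rm mid}$ that through the edge in the middle of a double row. The mean current between any two lattice points is a signed sum of these quantities.

\subsection{Main result}

Let $\tau_0=1$, and let $\tau_n$ be the symplectic character
\begin{equation}
\label{tau}
\tau_n(y_1,\ldots,y_n)=\frac{\det\big([y_i^{2(\lambda_j+n-j+1)}]\big)_{1\leq i,j\leq n}}{\det\big([y_i^{2(n-j+1)}]\big)_{1\leq i,j\leq n}},
\qquad \lambda_j=\left\lfloor\frac{n-j}{2}\right\rfloor .
\end{equation}
It is a symmetric Laurent polynomial in the $y_i^2$, invariant under each inversion $y_i\to1/y_i$. Put
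\begin{equation}
\label{u}
u_L(\zeta_1,\zeta_2;z)=c_L\log\frac{\tau_{L+1}(\zeta_1,z)\,\tau_{L+1}(\zeta_2,z)}{\tau_L(z)\,\tau_{L+2}(\zeta_1,\zeta_2,z)},
\qquad c_L=(-1)^L\,\ii\,\frac{\sqrt3}{2}.
\end{equation}
Only derivatives of $u_L$ will matter, so the branch of the logarithm is irrelevant.

\medskip\noindent\textbf{Theorem.} \emph{For all $L$, $1\leq j\leq L$ and $0\leq m\leq L$, the following are identities of rational functions of $w$, $z$, $\zeta_1$ and $\zeta_2$:}
\begin{align}
X^{(j)}=X^{(j)}_{\rm mid}&=z_j\frac{\partial}{\partial z_j}\,u_L(\zeta_1,\zeta_2;z),\label{Xval}\\
Y^{(m)}_\pm&=\left.w\frac{\partial}{\partial w}\,u_{L+2}(\zeta_1,\zeta_2;z,v/q,w)\right|_{v=w}.\label{Yval}
\end{align}
This is the main result of \cite{GNP}, with its hypothesis removed.

\subsection{Infinite lattice and groundstate}

Cut the strip between two double rows. The lower half determines a \emph{link pattern} $\alpha$, which records for each of the $L$ sites on the cut whether it is joined to another site (and to which), to the left boundary or to the right boundary. The upper half determines a link pattern $\beta$ in the same way. A double row acts on lower patterns from above, and on upper patterns from below. Summing over its tiles gives the transfer matrix $T=T(z)$, which preserves the sum of the components of a vector.

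We will use the following standard fact twice. If, for some $n$, a finite Markov chain can reach one particular state from every state in exactly $n$ steps, then its transition matrix has a one-dimensional fixed space.

For physical parameters, consider $L$ consecutive double rows in which all faces carry $A$ and all boundary tiles are open. This block has positive probability. It attaches all its top sites to the left boundary and all its bottom sites to the right boundary. Hence all paths are almost surely finite, and the laws of $\alpha$ and $\beta$ are the unique solutions of
\begin{equation}
T\ket\Psi=\ket\Psi,\qquad \bra{\Psi^*}T=\bra{\Psi^*}
\end{equation}
whose components $\psi_\alpha$ and $\psi^*_\beta$ each sum to one. By Cramer's rule these components are rational functions, regular at every physical point.

Now mark an edge of one double row. Let $J(\beta,C,\alpha)\in\{0,\pm1\}$ be the current through it when the double row has configuration $C$ and is glued between $\alpha$ and $\beta$. The mean current is the rational function
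\begin{equation}
\label{mean}
\bra{\Psi^*}\widehat J\ket\Psi=\sum_{\alpha,\beta}\psi^*_\beta\,\bra\beta\widehat J\ket\alpha\,\psi_\alpha,
\qquad
\bra\beta\widehat J\ket\alpha=\sum_C{\rm wt}(C)\,J(\beta,C,\alpha),
\end{equation}
where ${\rm wt}(C)$ is the product of the tile weights.

\section{Symmetries}
\label{sec:sym}

In this section we show that the groundstate is independent of $w$, and that all the horizontal currents are equal.

\subsection{Interlacing}

For $0<i<L$ let $e_i$ be the Temperley-Lieb diagram that joins sites $i$ and $i+1$ on both its lower and its upper side. Let $e_0$ attach site $1$ to the left boundary on both sides, and let $e_L$ attach site $L$ to the right boundary on both sides. Products are formed by stacking, with the left factor on top, and closed loops and paths with both ends on a boundary are erased. Define
\begin{equation}
\begin{aligned}
R_i(u)&=p(u)+(1-p(u))\,e_i &&(0<i<L),\\
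K_i(u,\zeta)&=r(u,\zeta)+(1-r(u,\zeta))\,e_i &&(i=0,L).
\end{aligned}
\end{equation}
These satisfy the Yang-Baxter and reflection equations \cite{Skl}, \cite[Section~3.1]{GPS},
\begin{align}
R_i(a)R_{i+1}(ab)R_i(b)&=R_{i+1}(b)R_i(ab)R_{i+1}(a),\label{YB}\\
K_L(a,\zeta)R_{L-1}(ab)K_L(b,\zeta)R_{L-1}(b/a)&=R_{L-1}(b/a)K_L(b,\zeta)R_{L-1}(ab)K_L(a,\zeta).\label{RE}
\end{align}
They are local identities between diagrams, so they may be applied inside any larger picture.

Let $s_0$ invert $z_1$, let $s_i$ exchange $z_i$ and $z_{i+1}$ for $0<i<L$, and let $s_L$ invert $z_L$. Put
\[
M_0=K_0(1/z_1,\zeta_1),\qquad M_i=R_i(z_i/z_{i+1}),\qquad M_L=K_L(z_L,\zeta_2).
\]
Then
\begin{equation}
\label{inter}
M_i\,T(z)=T(s_iz)\,M_i\qquad(0\leq i\leq L).
\end{equation}
Indeed, a lower face in column $j$, read from its left and bottom edges to its top and right edges, is $R(w/z_j)$. By \eqref{compl}, an upper face read in the same way is $R(q/wz_j)$. For $0<i<L$ we thus obtain \eqref{inter} by applying \eqref{YB} once in each row. Next, column $L$ and the right boundary tile, read from their lower left and bottom edges to their upper left and top edges, form the product $R(wz_L)K(w,\zeta_2)R(w/z_L)$. So the case $i=L$ is \eqref{RE} with $a=z_L$ and $b=w$. The case $i=0$ is its mirror image, because a left-right reflection acts on \eqref{weights} by $w\to q/w$, $z_j\to1/z_{L+1-j}$ and $\zeta_1\leftrightarrow\zeta_2$.

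\subsection{Symmetries of the groundstate}

Each $M_i$ preserves the sum of components. By \eqref{inter} and uniqueness of the normalised fixed vectors,
\begin{equation}
\label{exch}
M_i\ket{\Psi(z)}=\ket{\Psi(s_iz)},\qquad \bra{\Psi^*(s_iz)}M_i=\bra{\Psi^*(z)}.
\end{equation}
Use the first relation to move $z_1$ to the right end, invert it, move it back, and invert it again. This shows that $\ket\Psi$ is fixed by
\[
K_0(z_1,\zeta_1)\,R_1(z_1z_2)\cdots R_{L-1}(z_1z_L)\,K_L(z_1,\zeta_2)\,R_{L-1}(z_1/z_L)\cdots R_1(z_1/z_2),
\]
a matrix in which $w$ does not appear. When $z_1=\e^{-\ii\pi/6}$ and the other parameters equal $1$, this matrix is stochastic. It then contains with positive probability the product $e_{L-1}e_{L-3}\cdots$, ending in $e_1$ or $e_0$, which sends all link patterns to the same one. Its fixed space is therefore one-dimensional at this point, and hence for generic parameters. It follows that $\ket\Psi$ \emph{does not depend on $w$}.

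Reflection in a horizontal line exchanges $A$ with $B$ and the lower row with the upper row. By \eqref{weights} it amounts to replacing $z$ by $z^{-1}=(1/z_1,\ldots,1/z_L)$. So $\bra{\Psi^*(z)}$ is the mirror image of $\ket{\Psi(z^{-1})}$, and does not depend on $w$ either. Nor does $X^{(j)}$, which is computed by gluing these two vectors directly.

\subsection{Symmetries of the current}

Mark an edge at position $m$. The current through it depends only on where the two halves of the path through it end. For $i\neq m$, the marked edge is not interior to the region rearranged in the proof of \eqref{inter}. Hence $M_i\widehat J(z)=\widehat J(s_iz)M_i$, and \eqref{exch} gives
\[
Y^{(m)}_\pm(s_iz)=\bra{\Psi^*(s_iz)}\widehat J(s_iz)M_i\ket{\Psi(z)}
=\bra{\Psi^*(s_iz)}M_i\widehat J(z)\ket{\Psi(z)}=Y^{(m)}_\pm(z).
\]
The $s_i$ with $i\neq m$ suffice to invert any one $z_j$: carry it to the left boundary if $j\leq m$, and to the right boundary if $j>m$, then invert it and carry it back. Combining this with the reflection in a horizontal line, we find
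\[
Y^{(m)}_+(z)=Y^{(m)}_-(z^{-1})=Y^{(m)}_-(z).
\]
Conservation of current in the two faces of column $j$ reads
\[
Y^{(j-1)}_-+X^{(j)}=Y^{(j)}_-+X^{(j)}_{\rm mid},\qquad
Y^{(j-1)}_++X^{(j)}_{\rm mid}=Y^{(j)}_++X^{(j)}.
\]
Adding and subtracting these equations, we conclude that
\begin{equation}
\label{equal}
Y^{(m)}_\pm=Y(w)\quad\text{for all $m$ and both signs},\qquad X^{(j)}_{\rm mid}=X^{(j)}.
\end{equation}

\section{Relations in the spectral parameter}
\label{sec:rel}

From now on $z_1,\ldots,z_L,\zeta_1,\zeta_2$ are indeterminates, and polynomials in $w$ have coefficients in $\mathbb F=\mathbb C(z,\zeta_1,\zeta_2)$. Put
\begin{equation}
t=\{qw\},\qquad D=(t-\{\zeta_1\})(t-\{\zeta_2\})\prod_{j=1}^L(t-\{z_j\}).
\end{equation}
A Laurent polynomial in $w^2$ is invariant under $w\to q/w$ exactly when it is a polynomial in $t$. We will show that $f=Y$ has the following three properties.
\begin{itemize}
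\item[(i)] $f(w)=(t^2-1)P(t)/D$ for a polynomial $P$ of degree at most $L$.
\item[(ii)] $f(z_j)+f(1/z_j)=0$ for $1\leq j\leq L$.
\item[(iii)] $f(w)\to3$ as $w\to\infty$.
\end{itemize}

\subsection{Frozen tiles}

In \eqref{mean}, the variable $w$ enters only through ${\rm wt}(C)$. Column $j$ contributes the denominator $[qw/z_j][qwz_j]=t-\{z_j\}$, and the boundary tiles contribute $t-\{\zeta_1\}$ and $t-\{\zeta_2\}$. Each of the corresponding $L+2$ numerators is a linear combination of $w^2$, $1$ and $w^{-2}$. So $DY$ is a Laurent polynomial in $w^2$ with exponents between $-L-2$ and $L+2$.

We now choose values of $w$ at which one tile takes a single state with weight one. None of these values is a zero of $D$.

If $w^4=1$, the right boundary tile is closed, by \eqref{compl}. The currents through its two edges are then opposite in every configuration, so $Y=0$ by \eqref{equal}. If $(q/w)^4=1$, the same happens on the left. These four values of $w^2$ are the zeros of $t^2-1=-[w^2][q^2/w^2]$. Hence
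\[
DY=(t^2-1)\,Q(w),
\]
where $Q$ is a Laurent polynomial in $w^2$ with exponents between $-L$ and $L$.

Since $p(1)=1$ and $p(q)=0$, the lower face of column $j$ is $A$ at $w=z_j$ and $B$ at $w=qz_j$. Likewise the upper face is $A$ at $w=q/z_j$ and $B$ at $w=1/z_j$. A tile $A$ turns an upward current into a rightward one and vice versa, and a tile $B$ does the same with a change of sign. By \eqref{equal},
\begin{equation}
\label{frozen}
Y(z_j)=Y(q/z_j)=X^{(j)},\qquad Y(1/z_j)=Y(qz_j)=-X^{(j)}.
\end{equation}
This proves (ii). It also shows that $Q(w)-Q(q/w)$ vanishes at $4L$ distinct nonzero values of $w^2$. A nonzero Laurent polynomial with these exponents has at most $2L$ such zeros. So $Q(w)=Q(q/w)$, which proves (i).

\subsection{The value at infinity}
\label{sec:inf}

As $w\to\infty$, the weights tend to constants:
\[
\begin{array}{c|cc}
&A&B\\\hline
\text{upper row}&-q^2&-q\\
\text{lower row}&-q&-q^2
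\end{array}
\qquad\qquad
\begin{array}{c|cc}
&\text{closed}&\text{open}\\\hline
\text{left}&q&1-q\\
\text{right}&q^2&1-q^2
\end{array}
\]
Mark the lower edge at position $0$. We claim that, with these weights,
\begin{equation}
\label{three}
\bra\beta\widehat J\ket\alpha=3\qquad\text{for all }\alpha,\beta.
\end{equation}
The components of $\Psi$ and of $\Psi^*$ each sum to one, so this implies (iii).

First we remove the arcs. If $\alpha$ joins any two sites, then it joins two neighbouring sites. Consider the two faces directly above this small arc. The choice $BA$, read from left to right, has weight $1$. It moves the arc up one row and lets the horizontal path pass straight through. The choices $AA$, $BB$ and $AB$ all have one and the same connectivity, and their weights add up to $q^2+q+1=0$. The same happens in the upper row. The arc thus passes through the double row and is absorbed into $\beta$, leaving a matrix element \eqref{three} with two fewer columns. Arcs of $\beta$ pass downwards in the same way. We may therefore assume that every site of $\alpha$ and $\beta$ is attached to a boundary, now allowing $L=0$.

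Consider the tiles to the right of position $m$, whose configurations have total weight one. Let $\rho_m^-$ be the weight of those configurations in which the path entering through the lower edge ends on the right boundary without returning to position $m$. Define $\rho_m^+$ likewise for the upper edge. The right boundary tile gives $\rho_L^\pm=1-q^2$.

Denote the edges of column $m$ by $W^\pm$ on the left, $E^\pm$ on the right, $S$ at the bottom and $N$ at the top. The column has four configurations:
\[
\begin{array}{cc|c|ccc}
\text{lower}&\text{upper}&\text{weight}&\multicolumn{3}{c}{\text{joined pairs}}\\\hline
A&A&1&(W^-,E^+)&(W^+,N)&(S,E^-)\\
B&B&1&(W^-,S)&(W^+,E^-)&(N,E^+)\\
B&A&q&(W^-,S)&(W^+,N)&(E^-,E^+)\\
A&B&q^2&(W^-,W^+)&(S,E^-)&(N,E^+)
\end{array}
\]
As $S$ and $N$ are attached to boundaries, only the last line joins $W^-$ to $W^+$. So at every position, including $L$, the tiles to the right join the two edges with weight $q^2$. Let $\sigma$ be $1$ if $S$ is attached to the right boundary and $0$ otherwise, and define $\nu$ in the same way for $N$. The first three lines of the table give
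\begin{equation}
\begin{aligned}
\rho_{m-1}^-&=(\rho_m^++q^2\sigma)+\sigma+q\sigma=\rho_m^+,\\
\rho_{m-1}^+&=\nu+(\rho_m^-+q^2\nu)+q\nu=\rho_m^-.
\end{aligned}
\end{equation}
Hence $\rho_0^\pm=1-q^2$.

Finally we add the left boundary tile. If it is open, the marked edge carries current $1$ when the lower path ends on the right, and $0$ otherwise. If it is closed, the current is $1$ when only the lower path ends on the right, $-1$ when only the upper one does, and $0$ otherwise. Therefore
\[
\bra\beta\widehat J\ket\alpha=(1-q)\rho_0^-+q(\rho_0^--\rho_0^+)=(1-q)(1-q^2)=3.
\]

\section{Solution}

\subsection{Uniqueness}
\label{sec:uniq}

At most one function satisfies (i)--(iii). Indeed, the difference of two solutions has the form (i) with $\deg P<L$. By partial fractions it equals
\[
h(t)\sum_{j=1}^L\frac{\gamma_j}{t-\{z_j\}},\qquad h(t)=\frac{t^2-1}{(t-\{\zeta_1\})(t-\{\zeta_2\})},
\]
with $\gamma_j\in\mathbb F$. Condition (ii) says that $\sum_jH_{ij}\gamma_j=0$ for all $i$, where
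\[
H_{ij}=\sum_\pm\frac{h(t_i^\pm)}{t_i^\pm-\{z_j\}},\qquad t_i^\pm=\{qz_i^{\pm1}\}.
\]
Put $z_j=\mu^j$ and let $\mu\to\infty$. Then $t_i^\pm/z_i^2\to q^{\pm2}$ and $h(t_i^\pm)\to1$, so
\[
z_i^2H_{ij}\longrightarrow
\begin{cases}
q^{-2}+q^2=-1,&j<i,\\
(q^2-1)^{-1}+(q^{-2}-1)^{-1}=-1,&j=i,\\
0,&j>i.
\end{cases}
\]
The limit is triangular and invertible. Hence $\det H\neq0$ in $\mathbb F$, and all $\gamma_j$ vanish.

\subsection{Two properties of the characters}
\label{sec:char}

Let $y=(y_1,\ldots,y_n)$ be indeterminates. The integers $\lambda_j+n-j+1$ in \eqref{tau} are the first $n$ terms of the sequence $1,2,4,5,7,8,\ldots$ of non-multiples of $3$.

Expand both determinants in $\tau_{n+2}(y,a,b)$ along the rows of $a$ and $b$. The terms of highest total degree in $a$ and $b$ come from the two columns with the largest exponents, and the complementary minors are the determinants defining $\tau_n(y)$. The two largest terms of the sequence differ by $1$ for even $n$, and by $2$ for odd $n$. Thus
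\begin{equation}
\label{top}
\tau_{n+2}(y,a,b)=\tau_n(y)\times
\left\{\begin{array}{ll}(ab)^n,&n\text{ even}\\(ab)^{n-1}(a^2+b^2),&n\text{ odd}\end{array}\right\}
+\text{lower total degree}.
\end{equation}

From this we recover the known recursion
\begin{equation}
\label{rec}
\tau_{n+2}(y,w/q,w)=(-1)^n\,\tau_n(y)\prod_{l=1}^n(t-\{y_l\}).
\end{equation}
By \eqref{top} and inversion symmetry, the left side is a Laurent polynomial in $w^2$ with exponents between $-n$ and $n$. If $y_l^2=q^2w^2$, three of its squared arguments have the form $x,qx,q^2x$. No term of the sequence is divisible by $3$, so the three corresponding rows of the numerator in \eqref{tau} sum to zero. The denominator is, up to sign, the product of the $[a^2]$ over all arguments $a$ and of the $\{a\}-\{b\}$ over all pairs of arguments, and it does not vanish there. By inversion symmetry, the left side therefore has all $2n$ zeros $w^2=q^{-2}y_l^{\pm2}$ of the right side. Finally, by \eqref{top}, the coefficient of $w^{2n}$ is $(-1)^nq^{2n}\tau_n(y)$ on both sides.

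\subsection{Proof of the main result}

Write $U(a,b)=u_{L+2}(\zeta_1,\zeta_2;z,a,b)$, and let $U_1=a\,\partial_aU$ and $U_2=b\,\partial_bU$. The right side of \eqref{Yval} is
\[
G(w)=U_2(w/q,w).
\]
We show that $G$ satisfies (i)--(iii). Note that $U$ is symmetric in $z_1,\ldots,z_L,a,b$ and invariant under inverting any of them. When \eqref{rec} is applied to its four characters, all the prefactors cancel, so that
\begin{equation}
\label{urec}
U(w/q,w)=u_L(\zeta_1,\zeta_2;z).
\end{equation}

\emph{Property} (iii). By \eqref{top}, the value of $b\,\partial_b\log\tau_{n+2}(y,a,b)$ at $(a,b)=(w/q,w)$ has a limit $\ell_n$ as $w\to\infty$, namely
\[
\ell_n=n\quad(n\text{ even}),\qquad \ell_n=n-1+\frac{2}{1+q^{-2}}=n-\ii\sqrt3\quad(n\text{ odd}).
\]
Since $c_{L+2}=c_L$, we obtain
\[
G(\infty)=c_L\,(2\ell_{L+1}-\ell_L-\ell_{L+2})=c_L\,(-1)^{L+1}\,2\ii\sqrt3=3.
\]

\emph{Property} (i). By \eqref{rec}, each of the four logarithmic derivatives in $G$ is a Laurent polynomial in $w^2$ divided by a factor of $D$. So $DG$ is a Laurent polynomial in $w^2$. Differentiating \eqref{urec} gives $U_1+U_2=0$ at $(w/q,w)$, and hence
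\begin{equation}
\label{Gsym}
G(q/w)=U_2(1/w,q/w)=-U_2(w,w/q)=-U_1(w/q,w)=G(w).
\end{equation}
Thus $DG$ is a polynomial in $t$, and by (iii) its degree is $L+2$. The function $U_2$ depends on $b$ through $b^2$ and changes sign under $b\to1/b$. So $G$ vanishes at $w^2=\pm1$, that is, at $t=\mp1$.

\emph{Property} (ii). Let $x$ be $z_j$ or $1/z_j$. By the symmetries of $U$, we may apply \eqref{urec} to the pair $(x/q,x)$ among its arguments. This shows that $U(x/q,b)$ is $u_L$ with $z_j$ replaced by $b$. Differentiating at $b=x$, and using the invariance of $u_L$ under $z_j\to1/z_j$, we find
\begin{equation}
\label{Gz}
G(z_j)=z_j\frac{\partial u_L}{\partial z_j}=-G(1/z_j).
\end{equation}

Both $Y$ and $G$ satisfy (i)--(iii), so $Y=G$ by Section~\ref{sec:uniq}. Together with \eqref{equal}, this is \eqref{Yval}. Equations \eqref{frozen} and \eqref{Gz} then give $X^{(j)}=Y(z_j)=z_j\,\partial u_L/\partial z_j$, which with \eqref{equal} is \eqref{Xval}. \hfill$\square$

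\section{Conclusion}

The formulas of \cite{GNP} for the boundary-to-boundary current hold unconditionally. At each width they are the solution of $L+1$ linear equations, which can be written down without knowing a single component of the groundstate.

The factorisation assumed in \cite{GNP} now follows from the result. The normalisation $Z_L$ of the polynomial groundstate is the product of the four characters in \eqref{u} \cite{GPS}. Equations \eqref{Xval}, \eqref{Yval} and \eqref{rec} therefore show that $Z_LX^{(j)}$ and $Z_LDY$ are Laurent polynomials in all variables, so that only one factor $Z_L$ remains in the denominator of the current.

\end{document}
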